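\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\NE}{\overline{NE}_1}
\newcommand{\NM}{\overline{NM}_1}
\newcommand{\map}{\dashrightarrow}
\newcommand{\pb}{\varphi^*_{\mathrm{num}}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The cone of nef curves]{A short proof of the structure theorem for the cone of nef curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Araujo, extending work of Batyrev, describes the cone of nef curves of a projective $\Q$-factorial klt pair in terms of the Mori fiber spaces reached by the Minimal Model Program with scaling. We give a short direct proof. In place of a supporting divisor on the boundary of the pseudo-effective cone, we use an open convex set of divisors outside that cone. Only the sign of the last extremal ray of the program then matters, and one separation produces the required decomposition of a nef class.
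\end{abstract}

\maketitle

\section{Introduction}

The Minimal Model Program (MMP) of a projective $\Q$-factorial klt pair $(X,\Delta)$ is reflected in two cones of curves. The closed cone of effective curves $\NE(X)$ governs the first step of the program. By the Cone Theorem, it is generated by its $(K_X+\Delta)$-nonnegative part together with the negative extremal rays, each of which can be contracted. The smaller cone of nef curves $\NM(X)$, dual to the cone of pseudo-effective divisors, records the ways in which the program can end with a Mori fiber space.

To compare curves on different models, let $\varphi:X\map X'$ be a composition of steps of an MMP. The transpose of $\varphi_*:N^1(X)\to N^1(X')$ is called the \emph{numerical pullback} and is written $\pb:N_1(X')\to N_1(X)$. The purpose of this note is to give a simple proof of the following result, in which $\Delta$ may have real coefficients.

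\begin{thm}[{Araujo \cite[Theorem 1.1]{Ara}}]\label{main}
Let $(X,\Delta)$ be a projective $\Q$-factorial klt pair. Denote by $\Sigma$ the set of those classes $[C]$ of curves on $X$ that have the form $\pb[C']$, where $\varphi:X\map X'$ is a $(K_X+\Delta)$-MMP with scaling that ends with a Mori fiber space $f:X'\to Y$, and $C'$ is a curve on a general fiber of $f$. Then
\[
\NE(X)_{K_X+\Delta\geq 0}+\NM(X)\;=\;\NE(X)_{K_X+\Delta\geq 0}+\overline{\sum_{[C]\in\Sigma}\R_{\geq0}[C]}.
\]
\end{thm}

\begin{cor}[{\cite[Corollary 1.2]{Ara}}]\label{fano}
If moreover $-(K_X+\Delta)$ is ample, then $\NM(X)$ is generated by finitely many elements of $\Sigma$.
\end{cor}

For terminal threefolds with $\Delta=0$, Theorem~\ref{main} is due to Batyrev \cite{Bat}. Xie \cite{Xie} adapted Batyrev's argument to pairs, assuming the conjectures of the MMP. After \cite{BCHM}, the theorem was proved by Araujo and independently by Lehmann \cite{Leh}, who also restricted where the rays can accumulate. Choi and Gongyo \cite{CG} treated curves that move in a given codimension. The closure was removed by Das \cite[Theorem 1.9]{Das}. Recently Wu \cite{Wu}, taking Theorem~\ref{main} as an input, obtained a formula without closure for dlt pairs, with rational curves as generators. We do not reprove these refinements.

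The proof in \cite{Ara} follows Batyrev's plan and argues by contradiction, in four steps.
\begin{enumerate}
\item One finds a divisor $D$ on the boundary of the pseudo-effective cone that is positive on the nonzero classes of the right hand side.
\item A second separation argument gives $D=H+a(K_X+\Delta)$ with $H$ ample, and $a$ is identified with the effective threshold of $H$.
\item One shows that this threshold is preserved by every step of the MMP with scaling of $H$ (\cite[Lemma 5.1]{Ara}).
\item One shows that on the final model it equals the nef threshold, so that $D$ vanishes on an element of $\Sigma$ (\cite[Theorem 5.2]{Ara}).
\end{enumerate}
The proofs in \cite{Leh} and \cite{CG} also work with supporting divisors, which they control by finiteness of models.

The proof below needs none of these four steps. Given a nef class $z$ with $(K_X+\Delta)\cdot z<0$, we consider all at once the divisors $K_X+\Delta+H$ that are negative on $z$, with $H$ ample. They form an open convex set, and none of them is pseudo-effective. The MMP therefore makes each of them negative on some element of $\Sigma$. By separation, a single class $s$ in the closed cone spanned by $\Sigma$ serves for all of them. After rescaling $s$, this says that $z-s$ lies in $\NE(X)$ and has $(K_X+\Delta)$-degree zero. No effective threshold appears, and we do not even need to know that the two sums in the theorem are closed.

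The idea of combining convexity with the MMP is Batyrev's, and the geometric ingredients in Sections~\ref{sec:mmp} and~\ref{sec:curves} are standard. Our contribution is the argument of Section~\ref{sec:proof}, which shows that they suffice. The one deep input is the existence and termination of the MMP with scaling for big boundaries \cite{BCHM}. Some such input is unavoidable: when $K_X+\Delta$ is not pseudo-effective, the theorem implies that $\Sigma\neq\emptyset$, so that some MMP terminates. We use no more of \cite{BCHM} than \cite{Ara} does; see Remark~\ref{rem:term}.

Section~\ref{sec:cones} recalls the cones and the separation theorem, and Section~\ref{sec:mmp} the MMP with scaling. Section~\ref{sec:curves} produces elements of $\Sigma$. Theorem~\ref{main} and Corollary~\ref{fano} are proved in Section~\ref{sec:proof}.

Varieties are projective over an algebraically closed field of characteristic zero, and divisors have real coefficients. Our terminology is that of \cite{KM} and \cite{BCHM}.

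\section{Cones of curves and divisors and separation}\label{sec:cones}

Let $X$ be a normal $\Q$-factorial variety.

\begin{defn}
We write $N^1(X)$ and $N_1(X)$ for the mutually dual real vector spaces of divisors and of $1$-cycles modulo numerical equivalence. Curves span the closed convex cone $\NE(X)$. Effective divisors span the closed convex cone of \emph{pseudo-effective} classes, whose dual is $\NM(X)$. A subscript such as $D\geq 0$ selects the part of a cone on which $D$ is nonnegative.
\end{defn}

By Kleiman's theorem \cite[Theorem 1.4.23]{Laz}, the ample classes form an open convex cone whose closure is the dual of $\NE(X)$. Hence, for $c\in N_1(X)$,
\begin{equation}\label{kleiman}
c\in\NE(X)\iff H\cdot c\geq 0\ \text{ for every ample class } H.
\end{equation}
In particular $\NM(X)\subset\NE(X)$.

We use the separation theorem in the following familiar form.

\begin{lemma}\label{sep}
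Let $\Sigma\subset N_1(X)$ be any subset, let $S$ be the closed convex cone it spans, and let $U\subset N^1(X)$ be nonempty, open and convex. If each $D\in U$ is negative on some element of $\Sigma$, then there is an $s\in S$ with $D\cdot s<0$ for all $D\in U$.
\end{lemma}

\begin{proof}
By hypothesis $U$ is disjoint from the dual cone $S^\vee$. So some nonzero $s\in N_1(X)$ is nonnegative on $S^\vee$ and nonpositive on $U$ \cite[Theorems 11.3 and 11.7]{Roc}. Then $s\in S^{\vee\vee}=S$, and $s$ is negative on $U$ because $U$ is open.
\end{proof}

\section{The Minimal Model Program with scaling}\label{sec:mmp}

\begin{say}\label{scaling}
Let $(X,B)$ be a $\Q$-factorial klt pair, and let $G\geq0$ be a divisor such that $(X,B+G)$ is klt and $K_X+B+G$ is nef. A \emph{$(K_X+B)$-MMP with scaling of $G$} is a sequence
\[
X=X_0\map X_1\map X_2\map\cdots
\]
of $\Q$-factorial varieties, constructed as follows. Write $B_i$ and $G_i$ for the pushforwards of $B$ and $G$ to $X_i$. If $K_{X_i}+B_i$ is nef, the program ends. Otherwise one chooses a number $\lambda_i\in(0,1]$ and an extremal ray $R_i\subset\NE(X_i)$ such that
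\begin{equation}\label{step}
K_{X_i}+B_i+\lambda_iG_i\ \text{ is nef and vanishes on } R_i,
\qquad\text{and}\qquad G_i\cdot R_i>0.
\end{equation}
Equivalently, $\lambda_i$ is the least $\lambda\geq 0$ for which $K_{X_i}+B_i+\lambda G_i$ is nef, and $R_i$ is a $(K_{X_i}+B_i)$-negative extremal ray on which this nef divisor vanishes. If the contraction of $R_i$ lowers the dimension, it is a \emph{Mori fiber space} and the program ends. If not, $X_i\map X_{i+1}$ is the divisorial contraction or the flip of $R_i$. This map depends on the ray only, not on the boundary for which the ray is negative. The numbers $\lambda_i$ do not increase.
\end{say}

\begin{thm}[{\cite[Corollary 1.4.2]{BCHM}}]\label{bchm}
In the setting of \ref{scaling}, suppose that $B$ is big. Then the $(K_X+B)$-MMP with scaling of $G$ can be run, and it ends after finitely many steps.
\end{thm}

\begin{rem}\label{mfs}
If $K_X+B$ is not pseudo-effective, a program that ends must end with a Mori fiber space. Indeed, let $p:W\to X$ and $q:W\to X_n$ be a common resolution. The negativity lemma gives $p^*(K_X+B)\geq q^*(K_{X_n}+B_n)$; see \cite[Lemma 3.38]{KM}. If $K_{X_n}+B_n$ were nef, applying $p_*$ would show that $K_X+B$ is pseudo-effective.
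\end{rem}

\begin{rem}\label{bertini}
If $(X,\Delta)$ is klt, every ample class contains a divisor $G\geq0$ with $(X,\Delta+G)$ klt. To see this, write the class as $\sum g_j[A_j]$ with $0<g_j<1$ and $A_j$ very ample, allowing repetitions. Then take each $A_j$ general in its linear system and apply Bertini's theorem on a log resolution of $(X,\Delta)$.
\end{rem}

\section{Numerical pullbacks from Mori fiber spaces}\label{sec:curves}

From now on $(X,\Delta)$ and $\Sigma$ are as in Theorem~\ref{main}. The next lemma is well known; compare \cite[Remark 2.8]{Xie} and \cite[Section 5]{Ara}.

\begin{lemma}\label{curves}
Let $\varphi:X\map X'$ be an MMP that ends with a Mori fiber space $f:X'\to Y$, the contraction of a ray $R$.
\begin{enumerate}
\item We have $\pb(R)\subset\NM(X)$. In particular $\Sigma\subset\NM(X)$.
\item A general fiber of $f$ contains a curve $C'$ such that $\pb[C']$ is the class of a curve $C\subset X$.
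\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $E\geq0$ be a divisor on $X$. Choose an irreducible curve $\Gamma$ in a fiber of $f$ through a point outside the support of $\varphi_*E$. Then $[\Gamma]$ spans $R$, and $E\cdot\pb[\Gamma]=\varphi_*E\cdot\Gamma\geq0$.

(2) As $\varphi^{-1}$ contracts no divisor, it is an open immersion outside a closed set $Z\subset X'$ of codimension at least two. For a general fiber $F$, the set $F\cap Z$ has codimension at least two in $F$. Cutting $F$ by $\dim F-1$ general very ample divisors therefore gives a projective curve $C'$ disjoint from $Z$. Put $C=\varphi^{-1}(C')$. Since $\varphi$ is an isomorphism near $C$, we have $D\cdot C=\varphi_*D\cdot C'$ for every divisor $D$. That is, $[C]=\pb[C']$.
\end{proof}

To produce elements of $\Sigma$ we move part of the scaling divisor into the boundary. This is the device by which Mori fiber spaces are constructed in \cite{BCHM}; see also \cite[Section 2.1]{CG}.

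\begin{prop}\label{negative}
Let $H$ be an ample class such that $K_X+\Delta+H$ is not pseudo-effective. Then $(K_X+\Delta+H)\cdot C<0$ for some $[C]\in\Sigma$.
\end{prop}

\begin{proof}
Choose $t\in(0,1)$ so small that $K_X+\Delta+\frac1tH$ is nef. By Remark~\ref{bertini} there is a divisor $G\geq0$ of class $\frac1tH$ with $(X,\Delta+G)$ klt. The boundary $B=\Delta+tG$ is big, and $K_X+B\equiv K_X+\Delta+H$. By Theorem~\ref{bchm} and Remark~\ref{mfs}, there is a $(K_X+B)$-MMP $\varphi:X\map X_n$ with scaling of $(1-t)G$ that ends with a Mori fiber space.

Let $\mu_0,\dots,\mu_n$ be its scaling numbers, and put $\lambda_i=t+\mu_i(1-t)\in(t,1]$. Then
\[
K_{X_i}+B_i+\mu_i(1-t)G_i=K_{X_i}+\Delta_i+\lambda_iG_i .
\]
So the same rays satisfy \eqref{step} for the boundary $\Delta$, and the same sequence is a $(K_X+\Delta)$-MMP with scaling of $G$. For the curves $C$ and $C'$ of Lemma~\ref{curves}(2) we thus have $[C]\in\Sigma$, and
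\[
(K_X+\Delta+H)\cdot C=(K_{X_n}+B_n)\cdot C'<0. \qedhere
\]
\end{proof}

\begin{rem}\label{rem:term}
Instead of Theorem~\ref{bchm}, the paper \cite{Ara} quotes from \cite{BCHM} the existence of flips and the finiteness of models. The latter, \cite[Theorem E]{BCHM}, says in particular the following. Fix a general ample $\Q$-divisor $A\geq 0$ and a finite set of prime divisors on $X$. Then the klt pairs $(X,A+B')$, with $B'\geq0$ supported on that set, have altogether finitely many weak log canonical models, up to isomorphism compatible with the maps from $X$.

For comparison only, we recall the argument of \cite{BCHM} that derives from this the termination used above. Write $tG\sim_\R A+A'$, with $A$ a general ample $\Q$-divisor, $A'\geq0$ and $(X,\Delta+G+A+A')$ klt. The transform of $K_X+\Delta+\lambda_iG$ is nef on $X_i$, and it is nonpositive on $R_j$ for $j<i$ because $\lambda_i\leq\lambda_j$. Hence $X\map X_i$ is a weak log canonical model for the boundary
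\[
A+A'+\Delta+(\lambda_i-t)G\ \sim_\R\ \Delta+\lambda_iG .
\]
So only finitely many models occur. None occurs twice, since each step increases some discrepancy of the pair and decreases none \cite[Lemma 3.38]{KM}.
\end{rem}

\section{The cone of nef curves}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $L$ be the class of $K_X+\Delta$, and let $S$ be the closed convex cone spanned by $\Sigma$. By Lemma~\ref{curves}(1),
\[
S\subset\NM(X)\subset\NE(X).
\]
So it suffices to show that every $z\in\NM(X)$ lies in $\NE(X)_{L\geq0}+S$. This is clear if $L\cdot z\geq0$. Otherwise rescale $z$ so that $L\cdot z=-1$, and consider the nonempty open convex set
\[
U=\{\,L+H \mid H \text{ is an ample class and } H\cdot z<1\,\}\subset N^1(X).
\]
A class in $U$ is negative on $z$, so it is not pseudo-effective. By Proposition~\ref{negative} it is negative on some element of $\Sigma$. Lemma~\ref{sep} now gives an $s\in S$ with
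\[
(L+H)\cdot s<0\qquad\text{for all } L+H\in U.
\]
Since $H\cdot s\geq0$, we have $L\cdot s<0$, and we rescale $s$ so that $L\cdot s=-1$. The displayed inequality then says that, for every ample class $H$,
\[
H\cdot z<1\quad\Longrightarrow\quad H\cdot s<1 .
\]
Given an ample class $H$, apply this to $\frac1rH$ for each $r>H\cdot z$. We get $H\cdot s\leq H\cdot z$. By \eqref{kleiman}, $z-s\in\NE(X)$. As $L\cdot(z-s)=0$, we conclude that
\[
z=(z-s)+s\in\NE(X)_{L\geq0}+S. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{fano}]
Here $\NE(X)_{L\geq0}=\{0\}$, so $\NM(X)=S$. By \cite[Section 1.3]{BCHM}, $X$ is a Mori dream space. It therefore has only finitely many birational contractions onto $\Q$-factorial varieties, and each of these varieties has a polyhedral cone of curves \cite[Proposition 1.11]{HK}. Thus $\Sigma$ is contained in finitely many rays. The cone it generates is then closed, and so equals $S$.
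\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[Ara10]{Ara}
C.~Araujo, \emph{The cone of pseudo-effective divisors of log varieties after Batyrev}, Math. Z. \textbf{264} (2010), 179--193; arXiv:math/0502174.

\bibitem[Bat92]{Bat}
V.~V.~Batyrev, \emph{The cone of effective divisors of threefolds}, Contemp. Math. \textbf{131}, Part 3, Amer. Math. Soc., 1992, 337--352.

\bibitem[BCHM10]{BCHM}
C.~Birkar, P.~Cascini, C.~D.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[CG20]{CG}
S.~R.~Choi and Y.~Gongyo, \emph{On a generalized Batyrev's cone conjecture}, arXiv:2002.11071.

\bibitem[Das20]{Das}
O.~Das, \emph{Finiteness of log minimal models and nef curves on $3$-folds in characteristic $p>5$}, Nagoya Math. J. \textbf{239} (2020), 76--109; arXiv:1711.10901.

\bibitem[HK00]{HK}
Y.~Hu and S.~Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. \textbf{48} (2000), 331--348.

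\bibitem[KM98]{KM}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics 134, Cambridge University Press, 1998.

\bibitem[Laz04]{Laz}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Leh12]{Leh}
B.~Lehmann, \emph{A cone theorem for nef curves}, J. Algebraic Geom. \textbf{21} (2012), 473--493; arXiv:0807.2294.

\bibitem[Roc70]{Roc}
R.~T.~Rockafellar, \emph{Convex analysis}, Princeton University Press, 1970.

\bibitem[Wu26]{Wu}
J.~Wu, \emph{The exact nef-curve cone formula for dlt pairs}, arXiv:2611.34041.

\bibitem[Xie05]{Xie}
Q.~Xie, \emph{The nef curve cone theorem revisited}, arXiv:math/0501193.

\end{thebibliography}

\end{document}
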